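\documentclass[reqno,10pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry,dsfont}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{ass}{Assumption}[section]
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\Hh}{H^{\frac12}(\partial\Omega)}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathds{1}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\d}{\,\mathrm{d}}
\numberwithin{equation}{section}

\begin{document}

\title{A Single Measurement Determines an Arbitrary\\ Variable Order in Subdiffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the recovery of a spatially variable order in a subdiffusion equation from the boundary flux produced by one Dirichlet excitation. Hong, Jin and Kian proved uniqueness when the candidate orders differ by spherical inclusions or by certain polyhedral ones. We show that an explicit quasi-periodic modulation of their excitation, of arbitrarily small amplitude, determines every measurable order on a Lipschitz domain in any dimension $d\ge2$. On a smooth domain, and for orders bounded away from zero, any open piece of the boundary suffices. For the unmodulated excitation we prove uniqueness for piecewise constant orders with unknown Lipschitz pieces of arbitrary shape, for all combinations of balls and polyhedra on a measurable background, and for a residual set of orders.
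\end{abstract}

\section{Introduction}
This paper concerns the identification of the order in a heterogeneous subdiffusion model. Let $\Om\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain, and let $\alpha:\Om\to(0,1)$ be measurable. Given a boundary excitation $g$, let $U$ solve
\begin{equation}\label{eq:ibvp}
\left\{\begin{aligned}
\p_t^{\alpha(x)}U-\Delta U&=0&&\mbox{in }(0,\infty)\times\Om,\\
U&=g&&\mbox{on }(0,\infty)\times\p\Om,\\
U(0,\cdot)&=0&&\mbox{in }\Om,
\end{aligned}\right.
\end{equation}
where $\p_t^{\alpha(x)}U(t,x)=\Gamma(1-\alpha(x))^{-1}\int_0^t(t-s)^{-\alpha(x)}\p_sU(s,x)\d s$ is the Caputo derivative. The equation describes transport in a medium whose trapping statistics change from place to place \cite{CGS}. Hong, Jin and Kian \cite{HJK} posed the following problem.
\begin{itemize}
\item[{\bf (IP):}] For one suitably chosen $g$, recover $\alpha$ from $\p_\nu U$ on $I\times\p\Om$, where $I\subset(0,\infty)$ is any set with a positive accumulation point.
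\end{itemize}

Kian, Soccorsi and Yamamoto \cite{KSY} recovered a variable order from infinitely many excitations. With a single excitation, Ikehata and Kian \cite{IK} extracted geometric information about an inclusion under a sign condition on the jump, and the works \cite{HJK1,HJK2} proved uniqueness for $d\le3$ under a monotonicity condition on the candidates. The strongest results on {\bf (IP)} known to us are those of \cite{HJK}. They use $g=t^ke^{x\cdot\omega_0}$ and assume $\operatorname{ess\,sup}\alpha<2\operatorname{ess\,inf}\alpha$. They give uniqueness when the difference of the two candidates is a linear combination of characteristic functions of balls, or of polyhedra subject to additional geometric conditions. The later work \cite{LSZ} treats the recovery of a potential in a variable-order model.

We solve {\bf (IP)} for all measurable orders, with an excitation given in closed form (Theorem \ref{thm:all}). We also prove three results for the excitation of \cite{HJK} itself. Theorem \ref{thm:pc} treats inclusions of arbitrary Lipschitz shape from partial data. Theorem \ref{thm:poly} contains all the uniqueness theorems of \cite{HJK} and removes their additional conditions. Theorem \ref{thm:gen} gives uniqueness for a generic order.

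The analysis takes place in the Laplace domain, where \eqref{eq:ibvp} becomes $\Delta u=p^{\alpha}u$. Theorem \ref{thm:all} encodes infinitely many experiments in one input. This idea goes back to Avdonin and Seidman \cite{AS} and Cheng and Yamamoto \cite{CY}, and Kian, Li, Liu and Yamamoto \cite{KLLY} carried it over to constant fractional orders. The input of \cite{KLLY} switches on the members of a complete family one after another, and the flux is recorded throughout. Our input is analytic in time and separates its components by frequency, which allows an arbitrary $I$. We then use Calder\'on's argument with exponentials \cite{Cal}, combined with the linearization at $p=1$ from \cite{HJK}, or a density theorem of \cite{DKSU}. Theorem \ref{thm:pc} comes from the limit $p\to\infty$, which was also used in \cite{IK}. Where two candidates first disagree, the larger order forces the solution to be very small, while the smaller order and Harnack's inequality prevent this.

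Section \ref{sec:main} states and discusses the results, and Section \ref{sec:pre} treats the direct problem and two linearizations. The four theorems are proved in Sections \ref{sec:all}--\ref{sec:gen}. A Lipschitz domain is a bounded connected open set that is locally the region above a Lipschitz graph. We write $B_r(x)$ for open balls, $\one_A$ for characteristic functions, and $\langle\cdot,\cdot\rangle$ for the bilinear pairing of $H^{-\frac12}(\p\Om)$ with $\Hh$. The constants $c,C>0$ never depend on $p$.

\section{Main results and discussions}\label{sec:main}
An \emph{order} is a measurable function $\alpha:\Om\to(0,1)$. Orders that agree almost everywhere are identified, and $\underline\alpha$, $\overline\alpha$ denote the essential infimum and supremum. As in \cite{KSY,HJK}, the solution of \eqref{eq:ibvp} is characterized by its Laplace transform. Lemma \ref{lem:time} shows that it exists for every order and every excitation used below.

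\begin{ass}\label{ass:data}
$k\ge2$ is an integer, $\omega_0\in\Sp$, the set $I\subset(0,\infty)$ has a positive accumulation point, and $\Sigma\subset\p\Om$ is nonempty and relatively open.
\end{ass}
This assumption is in force throughout. We denote by $U^i$ the solution for the order $\alpha^i$, $i=1,2$, and consider the condition
\begin{equation}\label{eq:data}
\p_\nu U^1=\p_\nu U^2\quad\mbox{on }I\times\Sigma.
\end{equation}
It means that $\langle\p_\nu U^1(t)-\p_\nu U^2(t),\eta'\rangle=0$ for all $t\in I$ and all $\eta'\in\Hh$ supported in $\Sigma$.

\subsection{Measurable orders}
Fix any $\varepsilon>0$ and any positive numbers $\lambda_0,\dots,\lambda_d$ that are linearly independent over $\mathbb Q$, for instance $\lambda_j=\pi^j$. Define
\begin{equation}\label{eq:geps}
g_\varepsilon(t,x)=t^k\exp\Big(x\cdot\omega_0+\varepsilon\cos(\lambda_0t)+\varepsilon\sum_{j=1}^dx_j\cos(\lambda_jt)\Big).
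\end{equation}

\begin{theorem}\label{thm:all}
Let $\alpha^1,\alpha^2$ be orders. Then \eqref{eq:data} implies $\alpha^1=\alpha^2$ in each of the following cases.
\begin{itemize}
\item[\rm(a)] $g=g_\varepsilon$ and $\Sigma=\p\Om$.
\item[\rm(b)] $\p\Om$ is smooth, $\underline{\alpha^1},\underline{\alpha^2}>0$, and $g=\chi g_\varepsilon$, where $\chi\in C^\infty(\p\Om)$ has no zero in $\Sigma$.
\end{itemize}
\end{theorem}
Part (a) answers {\bf (IP)} with no hypothesis on the orders. In part (b) the excitation and the observation can both be confined to an arbitrarily small piece of the boundary. Setting $\varepsilon=0$ in \eqref{eq:geps} gives the excitation of \cite{HJK}. The next three theorems apply to that excitation.

\subsection{Inclusions of arbitrary shape}
\begin{definition}
A function on $\Om$ is \emph{piecewise constant} if there are finitely many Lipschitz domains $P\subset\Om$, called its \emph{pieces}, whose closures cover $\overline\Om$ and on each of which it is constant.
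\end{definition}
\begin{ass}\label{ass:pc}
The orders have the form $\alpha^i=\alpha_{\rm in}+\beta^i$, $i=1,2$, where $\alpha_{\rm in}\in C(\overline\Om)$ and each $\beta^i$ is piecewise constant.
\end{ass}
\begin{ass}\label{ass:f}
$g(t,x)=t^kf(x)$, where $f$ is a positive Lipschitz function on $\p\Om$, for instance $f=e^{x\cdot\omega_0}$.
\end{ass}
\begin{theorem}\label{thm:pc}
Let Assumptions \ref{ass:pc} and \ref{ass:f} hold, and let $\Sigma$ meet every connected component of $\p\Om$. Then \eqref{eq:data} implies $\alpha^1=\alpha^2$.
\end{theorem}
The number, shapes and values of the pieces are all unknown. Pieces may be nested, touch each other or reach $\p\Om$, and the interfaces of the two candidates may intersect in any way. For $\alpha_{\rm in}=0$ the theorem covers every pair of piecewise constant orders, with no known background. Combining its proof with that of Theorem \ref{thm:all} shows that one scalar time series, the total flux, is enough.
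\begin{corollary}\label{cor:total}
Let Assumption \ref{ass:pc} hold and let $g=g_\varepsilon$. If $\langle\p_\nu U^1(t),1\rangle=\langle\p_\nu U^2(t),1\rangle$ for all $t\in I$, then $\alpha^1=\alpha^2$.
\end{corollary}

\subsection{Spherical and polyhedral inclusions}
Theorem \ref{thm:pc} needs a continuous background, whereas \cite{HJK} allows a measurable one. The next result covers that setting.
\begin{theorem}\label{thm:poly}
Let $g=t^ke^{x\cdot\omega_0}$ and $\Sigma=\p\Om$. Let $\alpha^1,\alpha^2$ be orders whose difference is a finite linear combination of characteristic functions of balls and simplices contained in $\Om$. Then \eqref{eq:data} implies $\alpha^1=\alpha^2$.
\end{theorem}
Since polyhedra can be triangulated, this contains Theorems 2.1--2.3, 5.1 and 5.2 of \cite{HJK}. Balls and polyhedra may now be mixed, and neither the conditions on vertices nor the bound $\overline\alpha<2\underline\alpha$ is needed. The proof refines the complex asymptotic argument of \cite{HJK} by grouping terms by vertex and using homogeneity. Closely related results on the zeros of Fourier transforms of polytopes appear in \cite{En,KS,MR}.

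\subsection{Generic orders}
Let $\mathcal A=\{\alpha\in L^\infty(\Om;\R):\overline\alpha<\min(1,2\underline\alpha)\}$, an open subset of $L^\infty(\Om;\R)$. Call $\alpha$ \emph{essentially injective} if $\Phi(\alpha(x))=x$ almost everywhere for some Borel map $\Phi:[0,1]\to\Om$.
\begin{theorem}\label{thm:gen}
Let Assumption \ref{ass:f} hold and let $\Sigma=\p\Om$. If $\alpha^1\in\mathcal A$ is essentially injective and $\alpha^2$ is any order with $\underline{\alpha^2}>0$, then \eqref{eq:data} implies $\alpha^1=\alpha^2$. For the uniform norm, the essentially injective orders contain a dense $G_\delta$ subset of $\mathcal A$, and also one of $\mathcal A\cap C(\overline\Om)$.
\end{theorem}
Essentially injective functions are rough, so this theorem says nothing about smooth $\alpha^1$. We do not know whether the unmodulated excitation distinguishes \emph{every} pair of measurable orders, or even every pair of smooth ones.

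\section{Preliminary results}\label{sec:pre}
Let $H_\Delta(\Om)=\{v\in H^1(\Om):\Delta v\in L^2(\Om)\}$ with its graph norm. Green's formula defines $\p_\nu$ as a bounded map from $H_\Delta(\Om)$ to $H^{-\frac12}(\p\Om)$. For $\eta\in\Hh$ consider
\begin{equation}\label{eq:ell}
-\Delta u+p^\alpha u=0\ \mbox{ in }\Om,\qquad u=\eta\ \mbox{ on }\p\Om.
\end{equation}

\begin{lemma}\label{lem:ell}
Let $\alpha$ be an order. For $p\in\C\setminus(-\infty,0]$, problem \eqref{eq:ell} has a unique solution $S(p)\eta\in H_\Delta(\Om)$. The operator $S(p):\Hh\to H_\Delta(\Om)$ is holomorphic in $p$, and
\begin{equation}\label{eq:Sbound}
\|S(p)\|\le C(1+|p|),\qquad|\arg p|\le\tfrac{3\pi}4.
\end{equation}
If $h$ is the harmonic extension of $\eta$ and $0<p<1$, then $\|S(p)\eta-h\|_{L^2(\Om)}\le Cp^{\underline\alpha}\|h\|_{L^2(\Om)}$.
\end{lemma}
\begin{proof}
Norms without a subscript in this proof are $L^2(\Om)$ norms. Write $u=h+v$, so that $v\in H_0^1(\Om)$ and $(-\Delta+p^\alpha)v=-p^\alpha h$. With $\vartheta=\arg p$, the inequality $|\alpha-\frac12|\le\frac12$ gives
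$$\Re\Big(e^{-\ii\vartheta/2}\int_\Om(|\nabla v|^2+p^\alpha|v|^2)\d x\Big)\ge\cos\tfrac\vartheta2\,\big(\|\nabla v\|^2+\||p|^{\alpha/2}v\|^2\big).$$
The Lax--Milgram lemma yields existence and uniqueness. Holomorphy follows from that of $p\mapsto p^\alpha\in L^\infty(\Om)$. For $|\vartheta|\le\frac{3\pi}4$, testing with $v$ gives $\|\nabla v\|+\||p|^{\alpha/2}v\|\le C\||p|^{\alpha/2}h\|$. Since $|p|^\alpha\le1+|p|$ and $\Delta u=p^\alpha u$, this implies \eqref{eq:Sbound}. For $0<p<1$, testing with $v$ gives $\|\nabla v\|^2\le p^{\underline\alpha}\|h\|\|v\|$, and Poincar\'e's inequality completes the proof.
\end{proof}

A \emph{solution} of \eqref{eq:ibvp} is a function $U\in C([0,\infty);H_\Delta(\Om))$ of polynomial growth whose Laplace transform satisfies $\widehat U(p)=S(p)\widehat g(p)$ for $\Re p>0$. Under the hypotheses of \cite{HJK} it coincides with the solution used there, because the Laplace transform is injective.

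For two orders, let $S^i$ be the corresponding operators and put $K(p)=\p_\nu S^1(p)-\p_\nu S^2(p)$. By Green's formula, $K(p)$ is symmetric and
\begin{equation}\label{eq:green}
\langle K(p)\eta,\eta'\rangle=\int_\Om(p^{\alpha^1}-p^{\alpha^2})\,S^1(p)\eta\;S^2(p)\eta'\d x.
\end{equation}

\begin{lemma}\label{lem:time}
Let $g$ be an entire function of $t$ with values in $\Hh$, such that $g(0)=g'(0)=0$ and $g''$ has polynomial growth on $[0,\infty)$. For every order, \eqref{eq:ibvp} has a unique solution, and this solution is analytic in $t>0$. If $\eta'\in\Hh$ and $\langle\p_\nu U^1(t)-\p_\nu U^2(t),\eta'\rangle=0$ for $t\in I$, then
\begin{equation}\label{eq:Kg}
\langle K(p)\widehat g(p),\eta'\rangle=0,\qquad\Re p>0.
\end{equation}
\end{lemma}
\begin{proof}
Let $\gamma_r$ be the upward oriented contour made of the arc $|p|=r$, $|\arg p|\le\frac{3\pi}4$ and the rays $|p|\ge r$, $\arg p=\pm\frac{3\pi}4$. By \eqref{eq:Sbound} and Cauchy's theorem,
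$$E(t)=\frac1{2\pi\ii}\int_{\gamma_r}e^{pt}p^{-2}S(p)\d p$$
is independent of $r$ and holomorphic in $|\arg t|<\frac\pi8$. The choice $r=1/|t|$ gives $\|E(t)\|\le C(1+|t|)$. Fubini's theorem and Cauchy's formula give $\widehat E(p)=p^{-2}S(p)$ for $\Re p>0$. Hence
$$U(t)=\int_0^tE(t-s)g''(s)\d s=t\int_0^1E(t(1-s))g''(ts)\d s$$
is a solution, and the second expression is holomorphic in $|\arg t|<\frac\pi8$. Uniqueness follows from the injectivity of the Laplace transform. Finally, an analytic function on $(0,\infty)$ that vanishes on $I$ vanishes identically. Taking Laplace transforms gives \eqref{eq:Kg}.
\end{proof}

We use two linearizations of \eqref{eq:green}. The first is the orthogonality identity of \cite[Lemma 3.3]{HJK}. The second is taken at $p=0$, where expansions of the data were also used in \cite{HJK1}.

\begin{lemma}\label{lem:one}
Let $\omega,\omega'\in\Sp$. If $\langle K(p)e^{x\cdot\omega},e^{x\cdot\omega'}\rangle=0$ for all $p>0$, then
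$$\int_\Om(\alpha^1-\alpha^2)e^{x\cdot(\omega+\omega')}\d x=0.$$
\end{lemma}
\begin{proof}
Divide \eqref{eq:green} by $p-1$ and let $p\to1$. The quotient $(p^{\alpha^1}-p^{\alpha^2})/(p-1)$ tends to $\alpha^1-\alpha^2$ uniformly, and $S^i(1)e^{x\cdot\omega}=e^{x\cdot\omega}$ for every unit vector $\omega$.
\end{proof}

\begin{lemma}\label{lem:zero}
Suppose that $\alpha^1\ne\alpha^2$ and $a:=\min(\underline{\alpha^1},\underline{\alpha^2})>0$. Let $s_0$ be the essential infimum of $\min(\alpha^1,\alpha^2)$ on the set $\{\alpha^1\ne\alpha^2\}$, and put $\sigma=s_0+a$. Let $h,h'$ be the harmonic extensions of $\eta,\eta'\in\Hh$. If $\langle K(p)\eta,\eta'\rangle=0$ for $0<p<1$, then
$$\int_\Om\big(\phi(\alpha^1)-\phi(\alpha^2)\big)hh'\d x=0$$
for every bounded Borel function $\phi$ on $[0,\infty)$ that vanishes on $[\sigma,\infty)$.
\end{lemma}
\begin{proof}
Define a finite measure on $[0,1]$ by $\mu(A)=\int_\Om(\one_A(\alpha^1)-\one_A(\alpha^2))hh'\d x$. For $0<p<1$ we have $|p^{\alpha^1}-p^{\alpha^2}|\le p^{s_0}$ almost everywhere. Thus \eqref{eq:green} and Lemma \ref{lem:ell} give $|\int p^s\d\mu(s)|\le Cp^\sigma$. Putting $p=e^{-z}$, we see that
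$$F(z)=\int_{[0,\sigma)}e^{z(\sigma-s)}\d\mu(s)$$
is bounded for $z>0$, because the integral over $s\ge\sigma$ is bounded there. The function $F$ is entire of exponential type and bounded for $\Re z\le0$. By the Phragm\'en--Lindel\"of principle in the two remaining quadrants, $F$ is bounded, and so constant. It tends to $0$ as $z\to-\infty$, so $F=0$. Taking $z$ imaginary shows that the restriction of $\mu$ to $[0,\sigma)$ is zero.
\end{proof}

\section{Measurable orders}\label{sec:all}
\subsection{Proof of Theorem \ref{thm:all}}
The proof rests on the following lemma, which is proved in Section \ref{sec:sep}.
\begin{lemma}\label{lem:sep}
Let $\chi$ be Lipschitz on $\p\Om$, let $g=\chi g_\varepsilon$, and let $\eta'\in\Hh$ satisfy \eqref{eq:Kg}. Then $\langle K(p)(\chi\psi),\eta'\rangle=0$ for all $p>0$ whenever $\psi$ is a polynomial or $\psi=e^{x\cdot\xi}$ with $\xi\in\C^d$.
\end{lemma}
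For part (b) we also use \cite[Theorem 1.1]{DKSU}: if $\Om\subset\R^d$, $d\ge2$, is a bounded connected open set with smooth boundary, then the products of pairs of harmonic functions in $C^\infty(\overline\Om)$ that vanish on a given closed proper subset of $\p\Om$ span a dense subspace of $L^1(\Om)$.

\begin{proof}[Proof of Theorem \ref{thm:all}]
(a) Lemmas \ref{lem:time}, \ref{lem:sep} and \ref{lem:one} show that the entire function $\zeta\mapsto\int_\Om(\alpha^1-\alpha^2)e^{x\cdot\zeta}\d x$ vanishes at $\omega+\omega'$ for all $\omega,\omega'\in\Sp$. Since $d\ge2$, these sums fill the closed ball of radius $2$ in $\R^d$. The function therefore vanishes identically, and $\alpha^1=\alpha^2$ by Fourier inversion.

(b) Let $\eta,\eta'\in C_c^\infty(\Sigma)$. The function $\eta/\chi$, extended by zero, is smooth on $\p\Om$, so it is a limit of polynomials in $C^1(\p\Om)$. Lemmas \ref{lem:time} and \ref{lem:sep} give $\langle K(p)\eta,\eta'\rangle=0$ for all $p>0$. Suppose that $\alpha^1\ne\alpha^2$, and apply Lemma \ref{lem:zero} with $\phi(s)=\max(\sigma-s,0)$. We use the density theorem for the complement of a nonempty open set whose closure lies in $\Sigma$. It yields $\phi(\alpha^1)=\phi(\alpha^2)$ almost everywhere. But $\sigma>s_0$, so the set where $\alpha^1\ne\alpha^2$ and $\min(\alpha^1,\alpha^2)<\sigma$ has positive measure. On this set $\phi(\alpha^1)\ne\phi(\alpha^2)$, a contradiction.
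\end{proof}

\subsection{Proof of Lemma \ref{lem:sep}}\label{sec:sep}
For $\theta\in\R^d$ let $F(\theta)=\chi\exp(x\cdot\omega_0+\varepsilon\sum_jx_j\cos\theta_j)$. This is a smooth periodic function with values in $\Hh$. Hence $F(\theta)=\sum_{m\in\mathbb Z^d}F_me^{\ii m\cdot\theta}$ with $\sum_m\|F_m\|_{\Hh}<\infty$. Also $e^{\varepsilon\cos s}=\sum_{n\in\mathbb Z}c_ne^{\ii ns}$ with $\sum_nc_n<\infty$. Every $c_n$ is positive, as one sees by expanding the exponential in its power series. The frequencies $\tau_{n,m}=n\lambda_0+\sum_{j=1}^dm_j\lambda_j$ are pairwise distinct, and
$$g(t)=t^k\sum_{n,m}c_nF_me^{\ii\tau_{n,m}t},\qquad\widehat g(p)=k!\sum_{n,m}\frac{c_nF_m}{(p-\ii\tau_{n,m})^{k+1}}.$$
Since $|s/(s+\ii\tau)|\le1$ for $s>0$ and $\tau\in\R$, dominated convergence gives
$$\lim_{s\to0^+}s^{k+1}\,\widehat g(s+\ii\tau_{n,m})=k!\,c_nF_m\quad\mbox{in }\Hh.$$

Fix $m$ and put $\kappa_m(p)=\langle K(p)F_m,\eta'\rangle$. The operator $K$ is continuous at every point of the positive imaginary axis. Hence \eqref{eq:Kg} gives $\kappa_m(\ii\tau_{n,m})=0$ for every $n$ with $\tau_{n,m}>0$. By \eqref{eq:Sbound}, the function $\zeta\mapsto\kappa_m(e^{\ii\pi/4}\zeta)/(1+\zeta)$ is bounded and holomorphic in $\Re\zeta>0$. It vanishes at $\zeta_n=e^{\ii\pi/4}\tau_{n,m}$ for all large $n$. As $\tau_{n,m}\sim n\lambda_0$, these zeros violate the Blaschke condition:
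$$\sum_n\frac{\Re\zeta_n}{1+|\zeta_n|^2}=\infty.$$
Thus $\kappa_m=0$ for every $m$. Summing the Fourier series gives $\langle K(p)F(\theta),\eta'\rangle=0$ for all $\theta$ and all $p>0$. In other words, the entire function $\xi\mapsto\langle K(p)(\chi e^{x\cdot\xi}),\eta'\rangle$ vanishes on $\omega_0+[-\varepsilon,\varepsilon]^d$, and hence on $\C^d$. Differentiating at $\xi=0$ gives the assertion for polynomials.\qed

\section{Inclusions of arbitrary shape}\label{sec:pc}
\subsection{Proof of Theorem \ref{thm:pc}}
Let the hypotheses of Theorem \ref{thm:pc} and condition \eqref{eq:data} hold. Since $\widehat g=k!p^{-k-1}f$, Lemma \ref{lem:time} gives
\begin{equation}\label{eq:Kf}
K(p)f=0\ \mbox{ on }\Sigma,\qquad p>1.
\end{equation}
This is all that we use from the data. For $p>1$ put $u_p^i=S^i(p)f$. Interior elliptic regularity, the maximum principle and Harnack's inequality show that $u_p^i\in C^1(\Om)$ and $0<u_p^i\le\max f$.

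Let $h\in C(\overline\Om)$ be the harmonic extension of $f$, so that $h\ge\min f$. Let $T\in H^1_0(\Om)$ solve $-\Delta T=1$. On a Lipschitz domain, $T\le C\dist(\cdot,\p\Om)^\gamma$ for some $\gamma\in(0,1)$ \cite[Theorem 8.29]{GT}. Comparison with a multiple of $T$ gives
\begin{equation}\label{eq:bdry}
0\le h-u_p^i\le Cp\,\dist(\cdot,\p\Om)^\gamma.
\end{equation}
In particular $u_p^i\in C(\overline\Om)$. We write $\rho=\rho(p)=p^{-2/\gamma}$, so that $p\rho^2\le1$.

Extend $w_p=u_p^1-u_p^2$ by zero to a continuous function in $H^1(\R^d)$. By \eqref{eq:Kf} and Green's formula,
\begin{equation}\label{eq:w}
\Delta w_p=\one_\Om\big(p^{\alpha^1}u_p^1-p^{\alpha^2}u_p^2\big)\quad\mbox{in the open set }\Om_\Sigma:=\R^d\setminus(\p\Om\setminus\Sigma).
\end{equation}
Thus $w_p\in W^{2,s}_{\rm loc}(\Om_\Sigma)$ for all $s<\infty$. Define
$$O=\bigcup_{p>1}\{w_p\ne0\},\qquad D=\overline O,\qquad X=\p D\cap\Om_\Sigma.$$
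The set $O$ is an open subset of $\Om$, and every $w_p$ vanishes on $\p D$ and outside $D$. Since $u_p^i>0$, equation \eqref{eq:w} shows that
\begin{equation}\label{eq:off}
\alpha^1=\alpha^2\quad\mbox{a.e. in }\Om\setminus D.
\end{equation}
It therefore suffices to prove that $D$ is empty. Suppose that it is not, and put $M_p=\max_D\max(u_p^1,u_p^2)>0$.

Let $P^i$ be a piece of $\beta^i$, $i=1,2$. We call $y\in X$ \emph{regular of type $(P^1,P^2)$} if $\beta^1|_{P^1}\ne\beta^2|_{P^2}$ and if, in some neighborhood of $y$, the set $D$ is contained in both $\overline{P^1}$ and $\overline{P^2}$ and coincides with one of them. We need four lemmas, which are proved in Section \ref{sec:lemmas}.

\begin{lemma}\label{lem:dense}
The regular points are dense in $X$.
\end{lemma}
\begin{lemma}\label{lem:max}
For each $p>1$ there is a point $x_p\in\overline X$ with $u_p^1(x_p)=u_p^2(x_p)\ge cM_p$.
\end{lemma}
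\begin{lemma}\label{lem:harnack}
Let $i\in\{1,2\}$.
\begin{itemize}
\item[\rm(a)] For large $p$ we have $u_p^i(x')\ge cu_p^i(x)$ whenever $x,x'\in\overline\Om$ and $|x-x'|\le\rho$.
\item[\rm(b)] Let $P\subset\Om$ be a Lipschitz domain and $x_0\in\overline P$. Suppose that $\alpha^i\le a$ a.e. in $P\cap B_R(x_0)$, where $a,R>0$. Then there is $r\in(0,R)$ such that, for large $p$,
$$u_p^i(x')\ge e^{-Cp^{a/2}}u_p^i(x),\qquad x,x'\in\overline P\cap B_r(x_0).$$
\end{itemize}
\end{lemma}
\begin{lemma}\label{lem:small}
Let $y$ be a regular point. Suppose that $\alpha^1\ge a_1>a_2\ge\alpha^2$ a.e. in $D$ near $y$, for some constants $a_1,a_2>0$. Then $u_p^2(y)\le M_pe^{-cp^{a_1/2}}$ for large $p$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:pc}]
There are finitely many types. By Lemma \ref{lem:dense}, $\overline X$ is the union over all types of the closure of the set of regular points of that type. Hence we can find a type $(P^1,P^2)$, with set of regular points $\mathcal G$, and a sequence $p_n\to\infty$ such that
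$$x_{p_n}\in\overline{\mathcal G},\qquad x_{p_n}\to x_0\in\overline{\mathcal G}.$$
Note that $\overline{\mathcal G}\subset\overline{P^2}$. Exchanging the indices if necessary, assume that $3\delta:=\beta^1|_{P^1}-\beta^2|_{P^2}>0$. Choose $R>0$ such that $|\alpha_{\rm in}-\alpha_{\rm in}(x_0)|\le\delta$ in $\overline\Om\cap B_R(x_0)$, and set
$$a_2=\alpha_{\rm in}(x_0)+\beta^2|_{P^2}+\delta,\qquad a_1=a_2+\delta.$$
Then $\alpha^2\le a_2$ in $P^2\cap B_R(x_0)$ and $\alpha^1\ge a_1$ in $P^1\cap B_R(x_0)$. In particular $a_2>0$.

Take $r$ from Lemma \ref{lem:harnack}(b) with $i=2$, $P=P^2$ and $a=a_2$, and fix $y\in\mathcal G\cap B_r(x_0)$. Boundaries of pieces have measure zero, so almost every point of $D$ near $y$ lies in $P^1\cap P^2\cap B_R(x_0)$. Thus Lemma \ref{lem:small} applies at $y$. For $p=p_n$ with $n$ large, Lemmas \ref{lem:max}, \ref{lem:harnack}(b) and \ref{lem:small} give
$$cM_pe^{-Cp^{a_2/2}}\le e^{-Cp^{a_2/2}}u_p^2(x_p)\le u_p^2(y)\le M_pe^{-cp^{a_1/2}}.$$
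This is impossible as $n\to\infty$, because $a_1>a_2$. Hence $D$ is empty and $\alpha^1=\alpha^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:total}]
Lemmas \ref{lem:time} and \ref{lem:sep}, with $\chi=\eta'=1$, give $\langle K(p)\psi,1\rangle=0$ for all polynomials $\psi$ and all $p>0$. Traces of polynomials are dense in $\Hh$ and $K(p)$ is symmetric, so $K(p)1=0$. This is \eqref{eq:Kf} with $f=1$ and $\Sigma=\p\Om$, and the preceding proof applies.
\end{proof}

\subsection{Proofs of Lemmas \ref{lem:dense}--\ref{lem:small}}\label{sec:lemmas}
\begin{proof}[Proof of Lemma \ref{lem:dense}]
For each piece $P$ of $\beta^1$ or $\beta^2$, the set $X\cap\p P$ is closed in $X$, so its boundary relative to $X$ is nowhere dense in $X$. The points outside these finitely many relative boundaries are therefore dense in $X$. We show that such a point $y$ is regular. By its choice, for every piece $P$, either $y\notin\p P$ or $\p D\subset\p P$ near $y$.

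The union of the pieces of $\beta^i$ is dense in $\Om$, and $y\in\overline O$. So there is a piece $P^i$ of $\beta^i$ with $y\in\overline{O\cap P^i}$. If $y\in P^i$, then trivially $D\subset\overline{P^i}$ near $y$. If $y\in\p P^i$, take a small coordinate cylinder $Z$ at $y$ such that $Z\cap\p D\subset\p P^i$ and both $Z\cap P^i$ and $Z\setminus\overline{P^i}$ are connected. Neither of these two sets meets $\p D$, so each is contained in $D$ or disjoint from $D$. The first meets $O$, so it is contained in $D$. The second cannot also be contained in $D$, since $y\in\p D$. Hence $D\cap Z=\overline{P^i}\cap Z$.

Thus $D\cap B\subset\overline{P^1}\cap\overline{P^2}$ for a small ball $B\subset\Om_\Sigma$ centered at $y$. Suppose that $\beta^1|_{P^1}=\beta^2|_{P^2}$. Then \eqref{eq:w} becomes $\Delta w_p=\one_Dp^{\alpha^1}w_p$ in $B$, and $w_p$ vanishes on the nonempty open set $B\setminus D$. By unique continuation for the Laplacian with a bounded potential \cite[Theorem 17.2.6]{Ho}, $w_p=0$ in $B$ for every $p>1$. This contradicts $y\in\overline O$. Hence $\beta^1|_{P^1}\ne\beta^2|_{P^2}$.

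Finally, $y\notin P^1\cap P^2$, since otherwise \eqref{eq:off} would fail on the nonempty open set $(P^1\cap P^2)\setminus D$. So $y\in\p P^i$ for at least one $i$, and then $D$ coincides with $\overline{P^i}$ near $y$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:max}]
If $D\subset\Om$, then $X=\p D$. The functions $u_p^1,u_p^2$ are subharmonic and agree on $\p D$, so both take the value $M_p$ at a common point of $\p D$.

Now suppose that $D$ meets $\p\Om$. It suffices to find a point of $\overline X\cap\p\Om$, because there $u_p^1=u_p^2\ge\min f$, while $M_p\le\max f$. Any point of $D\cap\Sigma$ lies in $X$, so assume that $D\cap\Sigma$ is empty. Let $\mathcal C$ be a component of $\p\Om$ that meets $D$. It also meets $\Sigma$, so it is not contained in $D$. By connectedness, some $z\in\mathcal C\cap D$ is a limit of points of $\mathcal C\setminus D$. There are arbitrarily small open neighborhoods $Z$ of $z$ for which $Z\cap\Om$ is connected. Each such set $Z\cap\Om$ meets both $O$ and the complement of $D$, and hence it meets $\p D$. Therefore $z\in\overline X$.
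\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:harnack}]
Write $u=u_p^i$.

(a) If $\dist(x',\p\Om)\le4\rho$, then \eqref{eq:bdry} gives $u(x')\ge\min f-Cp^{-1}\ge\frac12\min f\ge cu(x)$ for large $p$. Otherwise $B_{4\rho}(x')\subset\Om$. Since $0\le p^{\alpha^i}\rho^2\le1$, Harnack's inequality \cite[Theorem 8.20]{GT} applies in this ball with a constant depending only on $d$.

(b) Suppose that $B_s(z)\subset P\cap B_R(x_0)$. On the concentric ball of radius $\min(s,p^{-a/2})$, rescaled to unit size, the potential is bounded by $1$. Harnack's inequality and the interior gradient estimate on that ball give
\begin{equation}\label{eq:grad}
|\nabla\log u(z)|\le C(p^{a/2}+s^{-1}).
\end{equation}
Since $P$ is Lipschitz, there are a unit vector $e$ and numbers $c_0,\ell>0$, $r\in(0,R)$ such that
$$B_{c_0s}(x+se)\subset P\cap B_R(x_0),\qquad x\in\overline P\cap B_r(x_0),\quad0<s\le\ell.$$
We may shrink $r$ so that $r\le c_0\ell/4$. Let $x,x'\in\overline P\cap B_r(x_0)$, and consider the polygonal path through
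$$x+\rho e,\quad x+\ell e,\quad x'+\ell e,\quad x'+\rho e.$$
By \eqref{eq:grad}, the variation of $\log u$ on the first and on the last segment is at most $C\int_\rho^\ell(p^{a/2}+s^{-1})\d s\le C(p^{a/2}+\log p)$. The middle segment lies in $B_{c_0\ell/2}(x+\ell e)$, so the variation there is at most $Cp^{a/2}$. By part (a), both $|\log u(x)-\log u(x+\rho e)|$ and $|\log u(x')-\log u(x'+\rho e)|$ are bounded. Since $\log p\le p^{a/2}$ for large $p$, the assertion follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:small}]
Choose $B=B_r(y)$ with $\overline B\subset\Om_\Sigma$ such that the hypothesis holds a.e. in $D\cap B$. Put $\kappa=p^{a_1/2}$. Let $q=p^{\alpha^1}$ in $D\cap B$ and $q=\kappa^2$ in $B\setminus D$, so that $\kappa^2\le q\le p\le\rho^{-2}$. For large $p$ we have $p^{a_1}-p^{a_2}\ge1$, and \eqref{eq:w} gives
\begin{equation}\label{eq:sub}
\Delta w_p-qw_p=\one_D(p^{\alpha^1}-p^{\alpha^2})u_p^2\ge\one_Du_p^2\ge0\quad\mbox{in }B.
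\end{equation}
The function
$$\psi(x)=\sum_{j=1}^d\frac{\cosh(\kappa(x_j-y_j))}{\cosh(\kappa r/\sqrt d)}$$
satisfies $\Delta\psi=\kappa^2\psi\le q\psi$, and $\psi\ge1$ on $\p B$. Since $w_p\le M_p$ everywhere, the maximum principle yields $w_p\le M_p\psi$ in $B$. As $\kappa\rho\le1$, it follows for large $p$ that
$$w_p\le m_p:=4dM_pe^{-\kappa r/\sqrt d}\quad\mbox{in }\overline{B_\rho(y)}\subset B.$$

The function $W=m_p-w_p$ is nonnegative in $\overline{B_\rho(y)}$, and $W(y)=m_p$. By \eqref{eq:sub},
$$(-\Delta+\rho^{-2})W\ge(-\Delta+q)W\ge\one_Du_p^2\quad\mbox{in }B_\rho(y).$$
By scaling, the Dirichlet Green function of $-\Delta+\rho^{-2}$ in $B_\rho(y)$ with pole at $y$ is at least $c\rho^{2-d}$ in $B_{\rho/2}(y)$. Near $y$ the set $D$ coincides with the closure of a Lipschitz domain, so $|D\cap B_{\rho/2}(y)|\ge c\rho^d$. Together with Lemma \ref{lem:harnack}(a), this gives
$$m_p=W(y)\ge c\rho^{2-d}\int_{D\cap B_{\rho/2}(y)}u_p^2\d x\ge c\rho^2u_p^2(y).$$
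Hence $u_p^2(y)\le Cp^{4/\gamma}M_pe^{-\kappa r/\sqrt d}$. For large $p$ the power of $p$ is absorbed by the exponential.
\end{proof}

\section{Spherical and polyhedral inclusions}\label{sec:poly}
We use two classical formulas; see \cite[Lemmas 4.1 and 5.2]{HJK} for real $\zeta$, from which the complex case follows by analytic continuation. For a ball,
$$b_r(\zeta):=\int_{B_r(0)}e^{x\cdot\zeta}\d x=(2\pi r/\kappa)^{\frac d2}\,\mathcal I_{\frac d2}(r\kappa),\qquad\kappa^2=\zeta\cdot\zeta.$$
Here $\mathcal I_\nu$ is the modified Bessel function, and $\mathcal I_\nu(z)\sim e^z/\sqrt{2\pi z}$ as $z\to\infty$ in $|\arg z|\le\frac\pi4$. For a simplex $T$ with vertices $y_0,\dots,y_d$,
$$\int_Te^{x\cdot\zeta}\d x=d!\,|T|\sum_{j=0}^d\frac{e^{y_j\cdot\zeta}}{\prod_{l\ne j}\big((y_j-y_l)\cdot\zeta\big)}$$
whenever the denominators are nonzero.

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Let $F(\zeta)=\int_\Om(\alpha^1-\alpha^2)e^{x\cdot\zeta}\d x$. By Lemmas \ref{lem:time} and \ref{lem:one}, $F$ vanishes on $\omega_0+\Sp$. We may assume that the balls $B_{r_j}(z_j)$ in the given combination are distinct and have coefficients $c_j\ne0$. Let $Y$ be the finite set of all centers and vertices. The two formulas give
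\begin{equation}\label{eq:F}
F(\zeta)=\sum_{y\in Y}e^{y\cdot\zeta}H_y(\zeta),\qquad H_y(\zeta)=R_y(\zeta)+\sum_{j:\,z_j=y}c_jb_{r_j}(\zeta).
\end{equation}
Each $R_y$ is a rational function, possibly zero, that is homogeneous of degree $-d$. Its denominator is a product of factors $(y-y')\cdot\zeta$ with $y'\in Y\setminus\{y\}$.

Let $\mathcal O$ be the set of $e\in\Sp$ such that $e\cdot\omega_0>0$ and, for all distinct $y,y'\in Y$, both $(y-y')\cdot e$ and $(y-y')\cdot(\omega_0+e)$ are nonzero. It is nonempty and open in $\Sp$. Fix $e\in\mathcal O$ and a unit vector $e'\perp e$, and put
$$\zeta(\tau)=\omega_0+\frac{\tau+\tau^{-1}}2\,e+\frac{\tau-\tau^{-1}}{2\ii}\,e',\qquad\tau\in\C\setminus\{0\}.$$
For $|\tau|=1$ we have $\zeta(\tau)\in\omega_0+\Sp$. By analyticity, $F(\zeta(\tau))=0$ for all $\tau\ne0$. Each $R_y(\zeta(\tau))$ is a rational function of $\tau$ that is finite at $\tau=1$. As $\tau\to+\infty$,
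$$|e^{y\cdot\zeta(\tau)}|=e^{\frac\tau2y\cdot e+O(1)},\qquad\zeta(\tau)\cdot\zeta(\tau)=\tau\,\omega_0\cdot(e-\ii e')+O(1).$$
Since $e\cdot\omega_0>0$, the principal square root $\kappa$ satisfies $|\arg\kappa|\le\frac\pi4$ and $|\kappa|\asymp\sqrt\tau$ for large $\tau$. Thus $|H_y(\zeta(\tau))|\le e^{C\sqrt\tau}$ for every $y$.

If $y$ is a center, the largest ball centered at $y$ dominates $H_y$, and $|H_y(\zeta(\tau))|\to\infty$. If $y$ is not a center, then $H_y(\zeta(\tau))$ is rational in $\tau$. It then either vanishes identically or is bounded below in modulus by a power of $\tau$ for large $\tau$. Suppose that $H_y(\zeta(\cdot))\not\equiv0$ for some $y$. Among such points exactly one maximizes $y\cdot e$, and its term dominates the sum in \eqref{eq:F} as $\tau\to+\infty$. This contradicts $F(\zeta(\tau))=0$.

Hence there are no balls, and taking $\tau=1$ gives $R_y(\omega_0+e)=0$ for all $y\in Y$ and $e\in\mathcal O$. By homogeneity, $F$ vanishes on the cone $\{t(\omega_0+e):t>0,\ e\in\mathcal O\}$. This cone is open in $\R^d$, being the preimage of $\mathcal O$ under the continuous map $\xi\mapsto2(\xi\cdot\omega_0)|\xi|^{-2}\xi-\omega_0$ from $\{\xi\cdot\omega_0>0\}$ to $\Sp$. The entire function $F$ therefore vanishes identically, and $\alpha^1=\alpha^2$.
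\end{proof}

\section{Generic orders}\label{sec:gen}
\begin{proof}[Proof of Theorem \ref{thm:gen}]
We choose Borel representatives of the orders and suppose that $\alpha^1\ne\alpha^2$. Let $h\ge\min f$ be the harmonic extension of $f$, and put $\mathrm dm=h\d x$. By Lemma \ref{lem:time}, $K(p)f=0$ for $p>0$. In Lemma \ref{lem:zero} we have $\sigma\ge2a$. Hence
\begin{equation}\label{eq:mom}
\int_\Om\phi(\alpha^1)\,l\d m=\int_\Om\phi(\alpha^2)\,l\d m
\end{equation}
for all affine functions $l$ and all bounded Borel $\phi$ that vanish on $[2a,\infty)$. Taking $l=1$ shows that the distributions of $\alpha^1$ and $\alpha^2$ under $m$ agree on $[0,2a)$. Consequently both orders have essential infimum $a$. Since $\alpha^1\in\mathcal A$, the distribution of $\alpha^1$ is concentrated on $[0,2a)$. The total masses are equal, so the same is true of $\alpha^2$. Thus \eqref{eq:mom} holds for all bounded Borel $\phi$.

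Let $\Phi(\alpha^1(x))=x$ almost everywhere. Expanding the square and applying \eqref{eq:mom} to the terms that contain $\Phi$, we obtain
$$\int_\Om|\Phi(\alpha^2(x))-x|^2\d m=\int_\Om|\Phi(\alpha^1(x))-x|^2\d m=0.$$
So $\Phi(\alpha^2(x))=x$ almost everywhere as well. Now take $l=1$ and $\phi(s)=|\alpha^1(\Phi(s))-s|$ in \eqref{eq:mom}. The left-hand side is zero and the right-hand side is $\int_\Om|\alpha^1-\alpha^2|\d m$. This contradiction proves the first assertion.

For the second assertion, define on $\mathcal A$
$$\delta(\alpha)=\inf\big\{\|\Phi\circ\alpha-\mathrm{id}\|_{L^2(\Om)}:\Phi\in C([0,1];\R^d)\big\}.$$
This is an infimum of continuous functions of $\alpha$, so each set $\{\delta<1/n\}$ is open. If $\delta(\alpha)=0$, then $\Phi_n\circ\alpha\to\mathrm{id}$ almost everywhere for some sequence $\Phi_n$. Define $\Phi$ as the pointwise limit of $\Phi_n$ where this exists and lies in $\Om$, and as a fixed point of $\Om$ elsewhere. This shows that $\alpha$ is essentially injective. By Baire's theorem, it remains to show that each set $\{\delta<1/n\}$ is dense.

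Let $\alpha\in\mathcal A$ and let $\epsilon>0$ be small. By Lusin's theorem there are finitely many disjoint nonempty compact sets $Q_j\subset\Om$ of diameter less than $\epsilon$, with $|\Om\setminus\bigcup_jQ_j|<\epsilon$, on each of which $\alpha$ is continuous with oscillation less than $\epsilon$. Choose distinct numbers $s_j\in(0,1)$ with $|s_j-\alpha|\le2\epsilon$ on $Q_j$. By Tietze's theorem there is $\varphi\in C(\overline\Om)$ with $|\varphi|\le2\epsilon$ and $\alpha+\varphi=s_j$ on $Q_j$. For small $\epsilon$ we have $\alpha+\varphi\in\mathcal A$. Take a continuous $\Phi$ with values in the convex hull of $\Om$ and with $\Phi(s_j)\in Q_j$. Then
$$\delta(\alpha+\varphi)^2\le\epsilon^2|\Om|+\epsilon(\operatorname{diam}\Om)^2.$$
Since $\varphi$ is continuous, this proves density both in $\mathcal A$ and in $\mathcal A\cap C(\overline\Om)$.
\end{proof}

\end{document}
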